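\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\title{Number of Hamiltonian cycles in 4-connected planar graphs of large treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Tutte, every 4-connected planar graph has a Hamiltonian cycle.
Superlinear lower bounds on the number of such cycles have been published for
triangulations, but the arguments rely on triangular faces and on edges whose
deletion preserves 4-connectivity. We show that every 4-connected planar graph
of treewidth $w$ has $2^{\Omega(w)}$ Hamiltonian cycles, with no assumption on
degrees, faces, or 4-cuts. It follows that the Hamiltonian cycles of a
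4-connected planar graph can be listed in time polynomial in the order of the
graph and the number of cycles. It also follows that a 4-connected planar graph
with no more Hamiltonian cycles than the double wheel of the same order $n$ has
treewidth $O(\log n)$.
\end{abstract}

\section{Introduction}

For a graph $G$, let $h(G)$ be the number of Hamiltonian cycles in $G$. A
\emph{planar triangulation} is a plane graph all of whose faces are triangles.
A \emph{double wheel} is the join of a cycle and two nonadjacent vertices.

Whitney \cite{Wh31} showed in 1931 that $h(G)\ge 1$ for every 4-connected planar
triangulation $G$, and Tutte \cite{Tu56} extended this to all 4-connected planar
graphs in 1956. Thomassen \cite{Th83} later showed that in these graphs any two
vertices are the ends of a Hamiltonian path. The question of how large $h(G)$
must be goes back to Hakimi, Schmeichel, and Thomassen \cite{HST79}.

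\begin{conj}[Hakimi, Schmeichel, and Thomassen, 1979]\label{hst}
Every 4-connected planar triangulation $G$ of order $n$ satisfies
$h(G)\ge 2(n-2)(n-4)$, and only the double wheel attains this bound.
\end{conj}

For triangulations, Brinkmann, Souffriau, and Van Cleemput \cite{BSV18} obtained
a linear bound. Liu and Yu \cite{LY21} obtained a quadratic bound when there are
$O(n/\log n)$ separating 4-cycles, and Liu, Wang, and Yu \cite{LWY22} obtained
one in general. Much more is true under additional hypotheses. For 5-connected
triangulations, B\"ohme, Harant, and Tk\'a\v{c} \cite{BHT99} proved
$h(G)=2^{\Omega(n^{1/4})}$, and Alahmadi, Aldred, and Thomassen \cite{AAT20}
proved $h(G)=2^{\Omega(n)}$. Liu and Yu \cite{LY21} extended the first bound to
4-connected triangulations of minimum degree 5. Lo and Qian \cite{LQ22} extended
the second to 4-connected triangulations with at most $cn$ 4-cuts, for any fixed
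$c<1/324$.

These results suggest a broader question: which 4-connected planar graphs can
have few Hamiltonian cycles? The exponential bounds above are proved by deleting
edges while keeping the graph 4-connected. In a 4-regular graph no edge can be
deleted in this way, and there may be only eight triangles. The best published
bound we know for all 4-connected planar graphs is the linear one of Brinkmann
and Van Cleemput \cite{BV21}. Our main result shows that, in the whole class,
few Hamiltonian cycles force a tree-like structure.

\begin{theo}\label{main1}
Let $G$ be a 4-connected planar graph of treewidth $w$. Then
$h(G)\ge 2^{w/48-4}$. Moreover, any two edges of $G$ with a common end lie in at
least $2^{w/96-4}$ Hamiltonian cycles.
\end{theo}

Thus $h(G)=2^{\Omega(\sqrt n)}$ for $n$-vertex graphs whose treewidth has the
largest possible order $\sqrt n$, whether or not they are triangulations. In the
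other direction, $h(G)\le 2(n-2)(n-4)$ implies $w\le 96\log_2 n+240$.

We deduce Theorem~\ref{main1} from a statement about nested cycles. A
\emph{nest} in a plane graph is a sequence $D_1,\dots,D_k$ of pairwise disjoint
cycles such that $D_{i+1}$ lies inside $D_i$ for $1\le i<k$. The nest is
\emph{wide} if there are seven pairwise disjoint paths from $D_1$ to $D_k$.

\begin{theo}\label{main2}
Let $G$ be a 4-connected plane graph with a wide nest $D_1,\dots,D_k$, and let
$v$ be a vertex on or outside $D_1$. Then any two edges incident with $v$ lie in
at least $2^{k/4-3}$ Hamiltonian cycles of $G$.
\end{theo}

The exponent has the right order. The Cartesian product of a 7-cycle and a
$k$-vertex path, with a new vertex joined to each of its two end cycles, has a
wide nest of $k$ cycles and only $O(k)$ edges.

Barish and Suyama \cite{BS20} showed that computing $h(G)$ is \#P-complete even
for 4-regular 4-connected planar graphs. Theorem~\ref{main1} implies that the
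problem can be hard only when the answer is large.

\begin{theo}\label{main3}
Let $G$ be a 4-connected planar graph with $n$ vertices. All Hamiltonian cycles
of $G$ can be listed in time polynomial in $n$ and $h(G)$. Given a positive
integer $N$, one can decide whether $h(G)\ge N$ in time polynomial in $n$ and
$N$.
\end{theo}

Unless P${}={}$NP, neither assertion extends to 3-connected planar graphs, for
which Hamiltonicity is NP-complete \cite{GJT76}.

We do not settle Conjecture~\ref{hst}, since our bounds are useful only when the
treewidth, or the length of a wide nest, is at least logarithmic in $n$. Nor do
we decide whether 4-connected planar graphs of bounded degree have
$2^{\Omega(n)}$ Hamiltonian cycles.

In Section 2, we recall Thomassen's theorem on Tutte paths and introduce
\emph{frames}. These are plane graphs whose outer cycle is divided into three
sides, and they generalize the configuration in Whitney's proof \cite{Wh31}.

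In Section 3, we prove Theorem~\ref{main2}. The basic step is to delete one side
of a frame, find a path in what remains, and absorb the missed vertices into the
deleted side. This step is taken from the proofs of Whitney, Tutte, and
Thomassen. The idea of making a binary choice at successive nested cycles was
used for separating 4-cycles in triangulations by Liu and Yu \cite{LY21}. The new
point is that deleting two different sides gives two disjoint families of paths,
unless some face meets all three sides. That obstruction can be removed at the
cost of two cycles of a wide nest.

In Section 4, we derive Theorems~\ref{main1} and \ref{main3}.

\medskip

We end the introduction with terminology and notation. Graphs are finite and
simple. For a subgraph $K$ of $H$, we write $H-K$ for $H-V(K)$, and the
\emph{neighbors} of $K$ are the vertices outside $K$ that are adjacent to a
vertex of $K$. If $P$ is a path containing $x$ and $y$, then $xPy$ is its subpath
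between $x$ and $y$. The \emph{internal} vertices of a path are its vertices
other than its ends.

Let $H$ be a 2-connected plane graph. Its \emph{outer cycle} bounds the unbounded
face. The other faces are \emph{inner faces}, and the vertices not on the outer
cycle are \emph{inner vertices}. We identify a face with its boundary cycle. Two
vertices are \emph{cofacial} if they lie on a common inner face. For a cycle $D$,
the subgraph drawn in the closed disc bounded by $D$ is denoted by
$\overline D$.

\section{Preliminaries}

Let $P$ be a path in a graph $H$. A \emph{$P$-bridge} is either an edge not in
$P$ with both ends on $P$, or a component of $H-P$ together with the edges
joining it to $P$. Its vertices on $P$ are its \emph{attachments}. Given a cycle
$C$, we call $P$ a \emph{$C$-Tutte path} if each $P$-bridge has at most three
attachments, and each $P$-bridge containing an edge of $C$ has at most two.

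\begin{lem}[Thomassen \cite{Th83}]\label{tutte}
Let $H$ be a 2-connected plane graph with outer cycle $C$, let $x\in V(C)$ and
$y\in V(H)\setminus\{x\}$, and let $e\in E(C)$. Then some $C$-Tutte path from
$x$ to $y$ contains $e$.
\end{lem}

A 2-connected plane graph $H$ with outer cycle $C$ is \emph{internally
4-connected} if, for every set $S$ of at most three vertices, each component of
$H-S$ meets $C$.

A 2-connected plane graph $H'$ is a \emph{patch} of $H$ if $V(H')\subseteq V(H)$,
vertices and common edges are drawn as in $H$, and each inner vertex of $H'$ is
an inner vertex of $H$ with the same incident edges in both graphs. For example,
$\overline D$ is a patch of $H$ for every cycle $D$ in $H$. A patch may have new
edges, but both ends of a new edge lie on its outer cycle. It is immediate that a
patch of a patch of $H$ is a patch of $H$, and that a patch of an internally
4-connected graph is internally 4-connected.

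A \emph{marked graph} $(H;a,b,c)$ consists of an internally 4-connected plane
graph $H$ and three distinct vertices $a,b,c$ on its outer cycle, called
\emph{corners}. The corners divide the outer cycle into three paths, called
\emph{sides}. A \emph{flap} is a component of $H-S$, for some $S$ with
$|S|\le 2$, that contains no corner. A \emph{frame} is a marked graph with no
flap. We write $H$ for $(H;a,b,c)$ when the corners are understood, and $p(H)$
for the number of Hamiltonian paths from $a$ to $b$ in $H$.

\begin{lem}\label{basic}
Let $H$ be a marked graph with outer cycle $C$.
\begin{itemize}
\item[\textup{(i)}] A flap $F$ has exactly two neighbors. They are cofacial and
lie on a common side, and $V(F\cap C)$ is the set of internal vertices of the
subpath of this side between them.
\item[\textup{(ii)}] If $H$ is a frame and two vertices of one side lie on an
inner face $f$, then they are joined by an edge of that side, and this edge lies
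on $f$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $H$ is 2-connected, $F$ has exactly two neighbors, say $s$ and $t$. Now
$F$ meets $C$, so it contains a component of $C-\{s,t\}$. As $F$ contains no
corner, $C-\{s,t\}$ has two components, and $F$ contains just one of them, which
has no corner. Some inner face contains both an edge from $s$ to $F$ and an edge
from $s$ to a vertex outside $F$. This face must contain $t$.

(ii) Draw a closed curve through the two vertices, the face $f$, and the
unbounded face. If the vertices are not consecutive on their side, then the curve
cuts off a flap. If they are consecutive but the edge joining them is not on $f$,
then this edge and an arc through $f$ enclose a vertex. The two vertices separate
that vertex from $C$, contrary to internal 4-connectivity.
\end{proof}

A path in a marked graph $(H;a,b,c)$ is \emph{good} if it goes from $a$ to $b$,
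it contains $c$, and each component left by deleting it has at most two
neighbors. These components are flaps. Hence the good paths in a frame are
exactly its Hamiltonian paths from $a$ to $b$.

\begin{lem}\label{exists}
Every marked graph has a good path. In particular, $p(H)\ge1$ for every frame
$H$.
\end{lem}

\begin{proof}
Let $C$ be the outer cycle of $(H;a,b,c)$. By Lemma~\ref{tutte}, there is a
$C$-Tutte path $P$ from $a$ to $b$ through an edge of $C$ incident with $c$. Each
component of $H-P$ has at most three neighbors, so it meets $C$. Its bridge
therefore contains an edge of $C$ and has at most two attachments.
\end{proof}

The next lemma lets us pass from a marked graph to a frame while keeping track of
a given part of the graph.

\begin{lem}\label{flaps}
Let $B$ be a marked graph, and let $\Delta$ be a connected subgraph of $B$ all of
whose vertices are inner vertices. Then one of the following holds:
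\begin{itemize}
\item[\textup{(i)}] $B$ has a good path disjoint from $\Delta$.
\item[\textup{(ii)}] There is a frame $B'$ such that $B'$ is a patch of $B$, all
vertices of $\Delta$ are inner vertices of $B'$, and $B$ has at least $p(B')$
good paths.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $|V(B)|$. If $B$ is a frame, then (ii) holds with $B'=B$. So
let $F$ be a flap, with neighbors $s$ and $t$. By Lemma~\ref{basic}(i), the edge
$st$ is present or can be drawn in an inner face, and it is a chord of the outer
cycle. This chord divides $B+st$ into two patches of $B$, namely $B_1=(B-F)+st$
and a patch $B_2$ with vertex set $V(F)\cup\{s,t\}$. Both are smaller than $B$.
Give $B_1$ the corners of $B$. Give $B_2$ the corners $s$, $t$, and a vertex of
$F$ on its outer cycle, so that its good paths go from $s$ to $t$ and avoid the
edge $st$.

Let $P_1$ and $P_2$ be good paths in $B_1$ and $B_2$. If $st\in E(P_1)$, then
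replacing $st$ by $P_2$ gives a good path in $B$. If $st\notin E(P_1)$, then
$P_1$ is itself good in $B$. Indeed, either $F$ is a component of $B-P_1$, or $F$
merges with a component of $B_1-P_1$ and gives it no new neighbor.

Since $\Delta$ avoids $s$ and $t$, its vertices are inner vertices of one of
$B_1$ and $B_2$. If they lie in $B_1$, fix $P_2$ and apply induction to $B_1$.
Distinct choices of $P_1$ give distinct good paths in $B$, and a choice avoiding
$\Delta$ gives a path avoiding $\Delta$. If they lie in $B_2$, fix $P_1$. When
$st\notin E(P_1)$, the path $P_1$ shows that (i) holds. When $st\in E(P_1)$,
apply induction to $B_2$ in the same way.
\end{proof}

\section{Planar graphs with a wide nest}

Throughout this section, $G$ is a 4-connected plane graph and $D_1,\dots,D_k$ is
a wide nest in $G$. For a patch $H$ of $G$, the \emph{depth} $d(H)$ is the number
of cycles $D_i$ all of whose vertices are inner vertices of $H$. If $D_i$ is such
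a cycle, then every vertex of $G$ inside $D_i$ is also an inner vertex of $H$,
because inner vertices keep all their incident edges. So the cycles counted by
$d(H)$ are the last $d(H)$ cycles of the nest. We denote them by
$E_1,E_2,\dots$, starting with the outermost.

For a frame $(H;a,b,c)$, let $X$ be the side from $a$ to $c$, let $Z$ be the side
from $c$ to $b$, and let $Y$ be the side from $a$ to $b$. Define two vertices of
$Y$ as follows:
\begin{itemize}
\item $\alpha$ is the vertex closest to $b$ that is cofacial with a vertex of
$X-c$;
\item $\beta$ is the vertex closest to $a$ that is cofacial with a vertex of
$Z-c$.
\end{itemize}
Note that $\alpha\ne a$ and $\beta\ne b$. We say that the frame is
\emph{branching} if the paths $aY\beta$ and $\alpha Yb$ have a common vertex.

We first construct Hamiltonian paths that begin by following $X$.

\begin{lem}\label{peel}
Let $(H;a,b,c)$ be a frame such that $H$ is a patch of $G$ and $d(H)\ge3$. Then
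there is a frame $H'$ with the following properties:
\begin{itemize}
\item[\textup{(i)}] $H'$ is a patch of $H$, $|V(H')|<|V(H)|$, and
$d(H')\ge d(H)-2$.
\item[\textup{(ii)}] At least $p(H')$ Hamiltonian paths from $a$ to $b$ in $H$
visit $c$ before every vertex of $\alpha Yb$.
\end{itemize}
\end{lem}

\begin{proof}
Let $C$ be the outer cycle of $H$, let $R=X-c$, and let $Q=C-R$. Thus $Q$ is a
path from $c$ through $b$ to the neighbor $a'$ of $a$ on $Y$. Let $W$ be the set
of vertices of $H-R$ that are cofacial in $H$ with a vertex of $R$.

By Lemma~\ref{basic}(ii), an inner face that meets $R$ does so in one vertex or
one edge. So these faces, taken in order along $R$ and with $R$ deleted, form a
walk from $a'$ to $c$ with vertex set $W$. As $W$ contains all neighbors of $R$,
the graph $H-R$ is connected. A vertex outside $W$ is not a cut vertex of $H-R$,
since the inner faces around it join up its neighbors. On the other hand, by
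planarity, an internal vertex of $Q$ that lies in $W$ separates its two neighbors
on $Q$ in $H-R$.

Let $B_1,\dots,B_m$ be the blocks of $H-R$ that contain an edge of $Z$, in order
from $c$ to $b$. Write $B_i\cap Z=u_{i-1}Zu_i$, so that $u_0=c$ and $u_m=b$. Then
$Q_i:=B_i\cap Q$ is a path whose ends are in $W$ and whose internal vertices are
not. We have $Q_i=u_{i-1}Zu_i$ for $i<m$, and $Q_m=u_{m-1}Q\alpha$.

If $B_i$ is not a single edge, then it is a patch of $H$, and we mark it as
$(B_i;u_{i-1},u_i,c_i)$. Here $c_m=\alpha$ if $\alpha\ne b$, and in all other
cases $c_i$ is any third vertex on the outer cycle of $B_i$. In this way both
ends of $Q_i$ are corners of $B_i$.

\begin{itemize}
\item[(1)] No flap of $B_i$ meets $C$.
\end{itemize}
Suppose that a flap $F$ of $B_i$ meets $C$, and hence $Q_i$. By
Lemma~\ref{basic}(i), every vertex of $F$ is an internal vertex of $Q_i$ or an
inner vertex of $B_i$. So $F$ avoids $W$ and has no neighbor outside $B_i$. Then
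$F$ is a flap of $H$, a contradiction. This proves (1).

\medskip

For each $i$, choose a good path $P_i$ in $B_i$, where $P_i=B_i$ if $B_i$ is an
edge. Let $P=P_1\cup\dots\cup P_m$. By (1), $P$ is a path from $c$ to $b$ that
contains every vertex of $cQ\alpha$.

Let $K$ be a component of $(H-R)-P$. Each component of $(H-R)-\bigcup_iB_i$ has
exactly one neighbor in $\bigcup_i B_i$. It follows that $K$ has one or two
neighbors on $P$. By (1), $K$ is disjoint from $C$, with one possible exception.
If $\alpha\ne a'$, then there is a component $K_0$ containing
$a'Y\alpha-\alpha$, and its only neighbor on $P$ is $\alpha$.

Every $K$ has at least two neighbors on $R$. For $K\ne K_0$ this holds because
$K$ has at least four neighbors in $H$, and for $K_0$ it holds because $K_0$ is
not a flap of $H$. Let $x$ and $x'$ be the first and last neighbors of $K$ on
$R$, starting from $a$. Put $R_K=xRx'$, and let $J_K$ be the subgraph of $H$
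induced by $V(K)\cup V(R_K)$.

\begin{itemize}
\item[(2)] The paths $R_K$ are pairwise edge-disjoint. Each $J_K$ is a patch of
$H$, and $(J_K;x,x',c_K)$ is a frame for a suitable vertex $c_K$.
\end{itemize}
The path $P$ and the other components of $(H-R)-P$ together form a connected
graph that avoids $J_K$ and meets $C$. So they lie outside every cycle of $J_K$.
There is a cycle $\Gamma$ consisting of $R_K$ and a path through $K$. Since $R$
lies on $C$, two such cycles sharing an edge of $R$ would force one of the two
components to have a vertex inside the cycle of the other. Hence the paths $R_K$
are edge-disjoint.

If $J_K$ had a cut vertex $s$, then some component of $J_K-s$ would avoid
$\Gamma$ and so lie in $K$. For $K\ne K_0$, this component would avoid $C$ and
have at most three neighbors in $H$. For $K=K_0$, it would be a flap of $H$. Both
are impossible, so $J_K$ is 2-connected. Its outer cycle consists of $R_K$ and a
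path $L$ whose internal vertices are in $K$. Moreover, $J_K=\overline{R_K\cup L}$,
so $J_K$ is a patch of $H$. The only edges leaving $J_K$ from vertices other than
$x$ and $x'$ join internal vertices of $L$ to $P$.

Suppose first that $K\ne K_0$. Order the edges from $K$ to $P$ along the outer
side of $L$. An edge to one vertex of $P$ cannot come between two edges to
another. For then the former vertex would lie inside a cycle that meets $P$ only
in the latter vertex, although both ends of $P$ are on $C$. So we may choose an
internal vertex $c_K$ of $L$ such that, for each of $xLc_K$ and $c_KLx'$, the
internal vertices have in total at most one neighbor outside $J_K$.

Suppose next that $K=K_0$. Then $x=a$, and $L$ begins with $aY\alpha-\alpha$. Let
$c_K$ be the last vertex of this subpath. By Lemma~\ref{basic}(ii), the internal
vertices of $xLc_K$ have no neighbor outside $J_K$. The internal vertices of
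$c_KLx'$ are not on $C$, and their only possible neighbor outside $J_K$ is
$\alpha$.

In both cases, let $F$ be a flap of $J_K$. By Lemma~\ref{basic}(i), it meets the
outer cycle of $J_K$ only in internal vertices of one side. If that side is
contained in $C$, then $F$ is a flap of $H$. If not, then $F$ avoids $C$ and has
at most three neighbors in $H$. Both are impossible, and (2) is proved.

\medskip

Now take the path $X\cup P$ and replace each $R_K$ by a Hamiltonian path of $J_K$
with the same ends. Such paths exist by (2) and Lemma~\ref{exists}. The result is
a Hamiltonian path from $a$ to $b$ in $H$ that visits $c$ before every vertex of
$\alpha Yb$. It determines the paths $P_i$ and the paths chosen in the graphs
$J_K$.

It remains to find $H'$. The graph $\overline{E_1}$ lies in a block $B$ of $H-R$.
The vertices of $\Delta:=\overline{E_2}$ are inner vertices of $B$, and they are
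not in $W$.

\medskip

\emph{Case} 1. The paths $P_i$ can be chosen so that $P$ avoids $\Delta$.

Fix such a choice. Then $\Delta$ lies in some component $K$, and all vertices of
$\overline{E_3}$ are inner vertices of $J_K$. Letting the path in $J_K$ vary, we
see that $H'=J_K$ is as required.

\medskip

\emph{Case} 2. The path $P$ meets $\Delta$ for every choice of the paths $P_i$.

Since $\Delta$ contains no cut vertex of $H-R$, we have $B=B_i$ for some $i$, and
every good path of $B_i$ meets $\Delta$. Let $H'$ be the frame given by
Lemma~\ref{flaps}(ii). Then $d(H')\ge d(H)-1$, and there are at least $p(H')$
choices for $P_i$.
\end{proof}

Interchanging $a$ and $b$ in Lemma~\ref{peel} gives a second family of
Hamiltonian paths. Read from $a$ to $b$, these visit $c$ after every vertex of
$aY\beta$. If the frame is branching, then the two families are disjoint. We now
show that a frame which is not branching can be split along a face.

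\begin{lem}\label{split}
Let $(H;a,b,c)$ be a frame that is not branching. Then there are an inner face
$f$ meeting all three sides, and frames $H_1,\dots,H_r$ with $r\ge0$, such that
the following hold:
\begin{itemize}
\item[\textup{(i)}] Each $H_j$ is a patch of $H$, and it has either fewer vertices
than $H$, or the same vertices and fewer edges. The vertices of any inner face of
$H_j$ lie on a common inner face of $H$.
\item[\textup{(ii)}] $p(H)\ge \prod_{j}p(H_j)$.
\item[\textup{(iii)}] Every connected subgraph of $H$ that avoids $f$ lies in some
$H_j$.
\item[\textup{(iv)}] Each side of each $H_j$ is of one of two kinds. Either it is
a subpath of a side of $H$, and its internal vertices have the same incident
edges in $H_j$ as in $H$. Or its internal vertices are inner vertices of $H$, and
all edges of $H$ at these vertices that are missing from $H_j$ go to one and the
same vertex.
\end{itemize}
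\end{lem}

\begin{proof}
Let $C$ be the outer cycle of $H$. Note that a marked patch $H_j$ satisfying (iv)
is automatically a frame. Indeed, by Lemma~\ref{basic}(i), a flap of $H_j$ would
be a flap of $H$, or would avoid $C$ and have at most three neighbors in $H$.

Since $H$ is not branching, $\beta$ comes strictly before $\alpha$ on $Y$. Choose
an inner face containing $\alpha$ and some $x\in V(X-c)$, and an inner face
containing $\beta$ and some $z\in V(Z-c)$. If $\beta\ne a$ and $\alpha\ne b$, then
$x,z,\alpha,\beta$ are distinct and occur on $C$ in this cyclic order. By
planarity the two faces coincide, and by Lemma~\ref{basic}(ii) this face contains
an edge $\beta\alpha$ of $Y$. So, by the symmetry between $a$ and $b$, it suffices
to treat the following two cases.

\medskip

\emph{Case} 1. Some inner face $f$ contains an edge of $Y$ and meets both $X-c$
and $Z-c$.

Let this edge be $y'y$, with $y'$ closer to $a$. By Lemma~\ref{basic}(ii), $f$
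meets $Y$ only in $y'$ and $y$. Delete the edge $y'y$ from $C$. This leaves a path
from $y'$ through $a,c,b$ to $y$, which the vertices of $f$ divide into subpaths
$T_1,\dots,T_m$. If no internal vertex of $T_i$ is a corner, then $T_i$ is a
single edge of $f$, by Lemma~\ref{basic}(ii). Otherwise exactly one internal
vertex of $T_i$ is a corner, because $f$ meets both $X-c$ and $Z-c$. In that case
$T_i$ and the subpath of $f$ between its ends that avoids the edge $y'y$ form a
cycle. Let $T_i^*$ be the patch bounded by this cycle, and take as its corners
the two ends of $T_i$ and the corner of $H$ in between.

The graph $H-y'y$ is a chain whose blocks are these edges and patches. If $a$ is
an internal vertex of some $T_i$, then $i=1$, and we order the corners of $T_1^*$
so that its paths go from $a$ to the end of $T_1$ other than $y'$. Otherwise
$a=y'$. We treat $b$ symmetrically. If $c$ is an internal vertex of $T_i$, then
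the paths in $T_i^*$ are to join the ends of $T_i$. Hamiltonian paths chosen in
this way in all blocks concatenate to a Hamiltonian path from $a$ to $b$ in $H$.

Each $T_i^*$ has two sides of the first kind in (iv). Its third side lies on $f$
and is of the second kind, with no missing edges. So the patches $T_i^*$ satisfy
(i)--(iv).

\medskip

\emph{Case} 2. Case 1 does not occur, and $\beta=a$.

Let $z$ be the vertex of $Z-c$ closest to $b$ that is cofacial with $a$, and let
$f$ be an inner face containing $a$ and $z$. If $z=b$, then $ab$ is an edge of $Y$
on $f$, and we are in Case 1. So $z\ne b$, and the neighbor $a'$ of $a$ on $Y$ is
not $b$.

Draw the edge $az$ in $f$ if it is not already present. This chord divides $H+az$
into two patches of $H$. Let $H_1$ be the one containing $c$, marked as
$(H_1;a,z,c)$, and let $H_0$ be the one containing $b$.

By Lemma~\ref{basic}(ii) and the choice of $z$, the only vertices on the outer
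cycle of $H_0$ that are cofacial with $a$ in $H_0$ are $a'$ and $z$. Since $H_0$
is internally 4-connected, it follows that $a$ is in no 2-cut of $H_0$. Hence
$H_2:=H_0-a$ is 2-connected, and it is a patch of $H$. Mark it as
$(H_2;z,b,a')$. Two of its sides are $zZb$ and $a'Yb$, and they are of the first
kind in (iv). The internal vertices of its third side are inner vertices of $H$,
and every missing edge at these vertices goes to $a$. The sides of $H_1$ are $X$,
$cZz$, and the edge $az$, so they also satisfy (iv).

A Hamiltonian path from $a$ to $z$ in $H_1$ does not use the edge $az$. Followed
by a Hamiltonian path from $z$ to $b$ in $H_2$, it gives a Hamiltonian path from
$a$ to $b$ in $H$. So $H_1$ and $H_2$ satisfy (i)--(iv).
\end{proof}

Lemma~\ref{split} may have to be applied many times before a branching frame
appears. The next lemma bounds the total loss of depth. It is the only place
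where we use the hypothesis that the nest is wide.

\begin{lem}\label{reach}
Let $H$ be a frame that is a patch of $G$, with $3\le d(H)\le k-7$. Then there is
a branching frame $H^*$ such that $H^*$ is a patch of $H$, $d(H^*)\ge d(H)-2$, and
$p(H)\ge p(H^*)$.
\end{lem}

\begin{proof}
Let $C$ be the outer cycle of $H$, and let $E_1,E_2,E_3$ be as defined for $H$.
We construct frames $H=H^0,H^1,\dots$, each a patch of $H$ containing
$\overline{E_2}$, with $p(H^{j})\ge p(H^{j+1})$. We maintain two properties.
\begin{itemize}
\item[(a)] The vertices of any inner face of $H^j$ lie on a common inner face of
$H$.
\item[(b)] Each side of $H^j$ either has all its vertices on $C$, or satisfies the
following: its internal vertices are inner vertices of $H$, and all edges of $G$
at these vertices that are missing from $H^j$ go to one and the same vertex.
\end{itemize}
Suppose that $H^j$ has been constructed. We first prove the following claim.

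\begin{itemize}
\item[(1)] Some side of $H^j$ has all its vertices on $C$.
\end{itemize}
Suppose not, and let $U$ be the set of vertices of $H^j$ other than its corners.
By (b), $U$ consists of inner vertices of $H$. Also by (b), there is a set $S$ of
at most six vertices, consisting of the three corners and at most one more vertex
for each side, that contains all neighbors of $U$ in $G$. One of the seven
disjoint paths between $D_k$ and $D_1$ avoids $S$. It starts in $U$, because
$D_k\subseteq H^j$, and so it stays in $U$. One of the cycles $D_1,\dots,D_7$ also
avoids $S$, say $D_i$. The path meets $D_i$, so $V(D_i)\subseteq U$. Hence
$d(H)\ge k-i+1\ge k-6$, a contradiction. This proves (1).

\medskip

If $H^j$ is branching, we stop. Otherwise we apply Lemma~\ref{split} to $H^j$. The
face $f$ given there meets all three sides, so it meets $C$ by (1). By (a), the
vertices of $f$ lie on a face of $H$ that meets $C$. This face is outside $E_1$,
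so $f$ avoids $\overline{E_2}$. By Lemma~\ref{split}(iii), one of the resulting
frames contains $\overline{E_2}$, and we call it $H^{j+1}$. Properties (a) and (b)
follow from Lemma~\ref{split}(i) and (iv). The inequality
$p(H^j)\ge p(H^{j+1})$ follows from Lemma~\ref{split}(ii) and Lemma~\ref{exists}.

By Lemma~\ref{split}(i) the process terminates, necessarily with a branching frame
$H^*$. As $H^*$ contains $\overline{E_2}$, all vertices of $\overline{E_3}$ are
inner vertices of $H^*$. So $d(H^*)\ge d(H)-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose the drawing so that $v$ is on the outer cycle of $G$. This can be done
without disturbing the nest, by placing the point at infinity in a face that is
incident with $v$ and lies outside $D_1$. We claim that every frame $H$ that is a
patch of $G$ satisfies
\begin{equation}\label{bound}
\log_2 p(H)\ \ge\ \frac{\min\{d(H),\,k-8\}-4}{4}.
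\end{equation}
We use induction on $|V(H)|$, and write $d=d(H)$. If $d\le4$, then \eqref{bound}
follows from Lemma~\ref{exists}. So assume $d\ge5$.

Suppose that $d\ge k-6$. Lemma~\ref{peel} gives a smaller frame $H'$ with
$p(H)\ge p(H')$ and $d(H')\ge k-8$. So \eqref{bound} follows by induction.

Now suppose that $d\le k-7$. Lemma~\ref{reach} gives a branching frame $H^*$ with
$p(H)\ge p(H^*)$ and $d(H^*)\ge d-2\ge3$. Apply Lemma~\ref{peel} to $H^*$ twice,
the second time with the first two corners interchanged. We obtain frames $H'$ and
$H''$, both smaller than $H$ and of depth at least $d-4$, and two families of
Hamiltonian paths in $H^*$, of sizes at least $p(H')$ and $p(H'')$. Since $H^*$ is
branching, some vertex comes after the third corner in every path of the first
family and before it in every path of the second. So the families are disjoint.
As $d-4\le k-8$, induction gives
\[
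p(H)\ \ge\ p(H')+p(H'')\ \ge\ 2\cdot 2^{(d-8)/4}\ =\ 2^{(d-4)/4}.
\]
This proves \eqref{bound}.

Finally, let $va$ and $vb$ be two edges of $G$, and let $H=G-v$. Then $H$ is a
3-connected patch of $G$ whose outer cycle contains all neighbors of $v$. A set of
at most three vertices cutting off a part of $H$ from its outer cycle would be a
cut in $G$. So $H$ is internally 4-connected, and $(H;a,b,c)$ is a frame for any
third vertex $c$ on its outer cycle. No vertex inside $D_2$ lies on a face of $G$
incident with $v$, so $d(H)\ge k-2$. By \eqref{bound}, $H$ has at least
$2^{(k-12)/4}$ Hamiltonian paths from $a$ to $b$. Adding $va$ and $vb$ to these
paths gives the required Hamiltonian cycles.
\end{proof}

\section{Planar graphs of large treewidth}

In this section we prove Theorems~\ref{main1} and \ref{main3}. Wide nests are
supplied by the planar grid theorem.

\begin{lem}[Robertson, Seymour, and Thomas \cite{RST94}]\label{grid}
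A planar graph with no $g\times g$ grid minor has treewidth at most $6g-5$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main1}]
Any two edges of $G$ with a common end $v$ lie in a Hamiltonian cycle, by
Lemma~\ref{exists} applied to $G-v$ as above. So we may assume that $w>192$. Let
$g=\lfloor (w+4)/6\rfloor$. Then $6g-5<w$, and $G$ has a $g\times g$ grid minor by
Lemma~\ref{grid}.

Consider the concentric cycles of this grid that have at least seven vertices on
each of their four sides. Their number is
\[
k=\left\lfloor \frac{g-5}{2}\right\rfloor\ \ge\ \frac{w-37}{12}.
\]
They give pairwise disjoint cycles $D_1,\dots,D_k$ in $G$, each contained in the
corresponding branch sets. Seven rows of the grid give seven disjoint paths from
$D_1$ to $D_k$.

Draw $G$ on the sphere. Contracting the branch sets yields a drawing of the grid.
The grid is a subdivision of a 3-connected graph, so this drawing is the standard
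one. Hence each $D_i$ separates the cycles before it from those after it. For a
suitable choice of the unbounded face, $D_1,\dots,D_k$ is therefore a wide nest.
By Theorem~\ref{main2},
\[
h(G)\ \ge\ 2^{k/4-3}\ \ge\ 2^{w/48-4}.
\]

Now let $v$ be any vertex, and let $j=\lceil k/2\rceil$. If $v$ is on or outside
$D_j$, apply Theorem~\ref{main2} to the wide nest $D_j,\dots,D_k$. Otherwise,
choose the unbounded face inside $D_k$ and apply it to the wide nest
$D_j,\dots,D_1$. In either case the nest has at least $k/2$ cycles. So any two
edges at $v$ lie in at least $2^{k/8-3}\ge 2^{w/96-4}$ Hamiltonian cycles.
\end{proof}

For Theorem~\ref{main3} we need two known algorithms.

\begin{lem}[Bodlaender et al.\ \cite{BDDFLP16}]\label{approx}
Given an $n$-vertex graph and an integer $t$, one can in time $2^{O(t)}n$ either
find a tree decomposition of width at most $5t+4$ or determine that the treewidth
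exceeds $t$.
\end{lem}

\begin{lem}[Bodlaender, Cygan, Kratsch, and Nederlof \cite{BCKN15}]\label{dp}
Given an $n$-vertex graph with a tree decomposition of width $t$, one can decide
deterministically in time $2^{O(t)}n^{O(1)}$ whether the graph is Hamiltonian.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main3}]
Suppose that we have a tree decomposition of $G$ of width $t\ge2$. Let $I$ and $O$
be disjoint sets of edges. Some Hamiltonian cycle of $G$ contains $I$ and avoids
$O$ if and only if the graph obtained by subdividing each edge of $I$ and deleting
$O$ is Hamiltonian. This graph again has a tree decomposition of width at most
$t$, so Lemma~\ref{dp} decides the question.

Go through the edges of $G$ in a fixed order, putting each edge into $I$ or into
$O$, and pursue a choice only if it extends to a Hamiltonian cycle. This
backtracking lists every Hamiltonian cycle exactly once, and it takes time
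$2^{O(t)}n^{O(1)}$ per cycle.

Let $w$ be the treewidth of $G$. Running the algorithm of Lemma~\ref{approx} for
$t=1,2,\dots$, we find a tree decomposition of width at most $5w+4$ in time
$2^{O(w)}n$. By Theorem~\ref{main1}, $2^{w}\le (16\,h(G))^{48}$. So the whole
list is produced in time polynomial in $n$ and $h(G)$.

To decide whether $h(G)\ge N$, apply Lemma~\ref{approx} with
$t=\lceil 48(\log_2N+4)\rceil$. If the treewidth exceeds $t$, then $h(G)\ge N$ by
Theorem~\ref{main1}. Otherwise we have a tree decomposition of width
$O(1+\log N)$, and we list Hamiltonian cycles until we have found $N$ of them or
the list ends. This takes time polynomial in $n$ and $N$.
\end{proof}

\end{document}
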